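\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\def\Cox{\hfill \square}
\def\ee{\epsilon}
\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\R{{\cal R}}
\def\db{\bar{d}}
\def\gb{\bar{g}}

\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf Time to balance in local triad dynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill

\noindent{\bf ABSTRACT:} \hfill \break
Local triad dynamics is a model of social balance in which $N$ agents
repair inconsistent triangles of friendship and enmity one at a time.
A parameter $p$ measures their inclination to make a friend rather than
an enemy.  The network always ends in a balanced state.  Antal, Krapivsky
and Redner predicted in 2005 that this takes time exponential in $N^2$
when $p < 1/2$, of order $N^{4/3}$ when $p = 1/2$, and of order $\log N$
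when $p > 1/2$.  We prove all three predictions.  For $p < 1/2$ the
exponential wait occurs with probability bounded away from zero from every
unbalanced state, and we identify the quasi-stationary state that is
observed after a random start.  For $p > 1/2$ we obtain a Gumbel limit law.
The two regimes are separated by a window of width $N^{-4/3}$, in which the
rescaled time to balance converges to the extinction time of a branching
diffusion with cubic drift, started from infinity.
\vfill
\end{titlepage}

\section{Introduction}

The idea that a network of friendships and enmities is under strain until
each of its triangles is consistent goes back to Heider~\cite{Hei46}.
A triangle is {\em balanced} if it consists of three friends, or of two
friends and their common enemy.  Cartwright and Harary~\cite{CH56} showed
that when everyone knows everyone, all triangles are balanced exactly when
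the population forms at most two camps, friendly within and hostile
between.  Their theorem does not say how a population might reach such a
state, or how long this would take.

Dynamical models of balance are broadly of two kinds.  In the first, a
relationship changes in response to all the triangles that contain it.
Examples are the constrained dynamics of~\cite{AKR05,MSK09}, the best-edge
dynamics of~\cite{CSZPT22} and the differential equation analyzed
in~\cite{MKKS11}.  In the second, one triangle is repaired at a time,
regardless of the damage done to others.  The basic example is the
{\em local triad dynamics} of Antal, Krapivsky and
Redner~\cite{AKR05,AKR06}.  It has one parameter, the probability $p$ that
a triangle with a single enmity is repaired by ending that enmity.  It may
also be viewed as a random walk algorithm for a system of parity
constraints~\cite{RVYM07,Ist09}.

On the basis of rate equations and simulation, it is predicted
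in~\cite{AKR05} that the time for $N$ agents to reach balance is
exponential in $N^2$, of order $N^{4/3}$, or of order $\log N$, according
as $p$ is less than, equal to, or greater than $1/2$.  The rate equations
treat different relationships as independent.  Over bounded intervals of
time this is justified by the theory of flip processes~\cite{GHSS24}, but
none of the three predictions concerns a bounded interval.
Istrate~\cite{Ist09} obtained rigorous convergence times on some special
sparse graphs.  As far as we know, none of the three time scales has been
established on the complete graph.

We prove all three here, and in the two fast regimes we find the limit
laws.  The picture is as follows.  When $p < 1/2$, every balanced state
repels: a wrong relationship is more likely to spawn another than to be
corrected.  When $p > 1/2$, enmities die out like a subcritical branching
process.  At $p = 1/2$ they branch critically, and the only systematic loss
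comes from triangles of three enemies.  Most of the time is then spent with
about $N^{4/3}$ enmities present, where this loss is comparable to the noise.

The main idea is taken from work of Pemantle and Skyrms~\cite{PS04} on
discounted reinforcement.  They show that a chain which is certain to be
trapped may take exponentially long to find its trap, by exponentiating a
Lyapunov function for the mean motion to obtain a supermartingale.  (For
drift inequalities of this type see also~\cite{Haj82}.)  Their argument is
local and has fixed dimension, whereas we face $2^{N-1}$ traps in a space
of dimension $\binom{N}{2}$.  We adapt it in three ways.  Summing one
exponential over all the traps gives a lower bound from every starting
point.  A quartic Lyapunov function, built on the three eigenspaces used
in~\cite{PS04}, confines the chain near its quasi-stationary state.
Finally, in the fast regimes, a Lyapunov function for each agent keeps
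anyone from acquiring many more enemies than the average.  This is what
reduces the critical case to a problem in one dimension.

The next section defines the model and states the results.
Section~\ref{ss:drift} contains two general estimates.  The regime
$p < 1/2$ is treated in Sections~\ref{ss:slow} and~\ref{ss:meta}, the
regime $p > 1/2$ in Section~\ref{ss:fast}, and the critical window in
Section~\ref{ss:critical}.

\section{Local triad dynamics: a model of social balance}

Fix $N \geq 4$ and $0 < p < 1$, and write $\nu := N-2$ and $a := (1-p)/2$.
Each pair of agents is either friendly or hostile.  The state at time $t$
is the graph $G_t$ on $\{1, \ldots, N\}$ whose edges are the hostile pairs.
A {\em triad} is a set of three agents, and it is unbalanced if it contains
one or three edges.  Each triad is inspected at the times of an independent
Poisson process of rate $1/\nu$, with the following outcome.
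\begin{itemize}
\item If it contains one edge, then with probability $p$ that edge is
deleted.  Otherwise one of the two missing edges, chosen uniformly, is added.
\item If it contains three edges, then one of them, chosen uniformly, is
deleted.
\item If it is balanced, nothing happens.
\end{itemize}
We call a change of one pair a {\em flip}.  A unit of time corresponds to
$N(N-1)/6$ inspections on average; this differs from the unit
of~\cite{AKR05} by a constant factor.

The absorbing states are the {\em balanced graphs}, those with no unbalanced
triad.  By~\cite{CH56} they are the $2^{N-1}$ cuts of the complete graph,
including the empty graph.  Let $T$ be the first time $G_t$ is balanced,
and define the frustration of $G$ by
$$f(G) := \min \{ |G \triangle H| : H \mbox{ is balanced} \} \, .$$
Our first result locates the threshold between exponential and polynomial
time, with no assumption on the initial state.

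\begin{thm} \label{th:slow}
Fix $p < 1/2$.  There are $c, C > 0$ such that for all sufficiently large
$N$ and every initial graph $G$,
$$\P \left( T \leq e^{cN^2} \right) \leq e^{-c f(G)} + e^{-cN^2}
  \qquad \mbox{and} \qquad \E T \leq e^{CN^2} \, .$$
If instead $p \geq 1/2$, then $\E T \leq N^4$ for every initial graph.
\end{thm}

The remaining results concern the {\em random start} of~\cite{AKR05}, in
which pairs are hostile independently with a fixed probability
$x_0 \in (0,1]$.  The rate equation for the density of hostile pairs is
\begin{equation} \label{eq:ode}
x' = F(x) := (1-2p) \, x (1-x)^2 - \frac{x^3}{3} \, , \qquad x(0) = x_0 \, .
\end{equation}
When $p \geq 1/2$ its solution decreases to zero.  When $p < 1/2$ it
converges to the point $x_*$ given by $x_* / (1 - x_*) = \sqrt{3(1-2p)}$.
Let $A_t$ be the adjacency matrix of $G_t$ and $J$ the matrix of ones.

\begin{thm} \label{th:meta}
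Fix $p < 1/2$ and use the random start.  For each $\eta > 0$ there are
$t_0, c > 0$ such that, with probability tending to~1 as $N \to \infty$,
the operator norm of $A_t - x_* J$ is at most $\eta N$ for all
$t \in [t_0 , e^{cN^2}]$.
\end{thm}

Thus the density of hostility between any two large groups stays close to
$x_*$ for an exponentially long time, and no camps are visible.

\begin{thm} \label{th:fast}
Fix $p > 1/2$ and use the random start.  Let $r := 2p-1$ and
$\kappa := \lim_{t \to \infty} e^{rt} x(t) \in (0,\infty)$.  Then for each
real $s$,
$$\P ( rT - 2 \log N \leq s ) \to
  \exp \left( - \frac{r \kappa}{2p} \, e^{-s} \right) \, .$$
The final graph is empty with probability tending to~1.
\end{thm}

For the critical case, let $\beta$ be real and consider the diffusion
\begin{equation} \label{eq:sde}
dY = \left( \beta Y - \tfrac{4}{3} Y^3 \right) dt + \sqrt{Y} \, dW \, .
\end{equation}
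Let $\tau_y$ be its hitting time of $y$.  By the theory of one-dimensional
diffusions~\cite[Chapter~15]{KT81}, $Y$ does not explode, and with
$\psi(y) := 2 \beta y - \frac{8}{9} y^3$ we have
\begin{equation} \label{eq:green}
\E_M \tau_0 = \int_0^M \int_y^\infty \frac{2}{w} \,
  e^{\psi(w) - \psi(y)} \, dw \, dy \, .
\end{equation}
This is bounded in $M$.  The law of $\tau_0$ increases stochastically with
the starting point $M$, so as $M \to \infty$ it converges to the law of a
finite random variable $\tau^{(\beta)}$.

\begin{thm} \label{th:critical}
Let $p = p_N$ satisfy $N^{4/3} (1 - 2p) \to \beta$ and use the random
start.  Then $N^{-4/3} \, T$ converges in distribution to $\tau^{(\beta)}$.
The final graph is empty with probability tending to~1.
\end{thm}

\noindent{\bf Remark:} The limit does not depend on $x_0$.  For $p = 1/2$,
substituting $y = vw$ in~(\ref{eq:green}) gives
$\E \tau^{(0)} = 2 \pi \, 3^{-5/6} \, \Gamma(4/3) \approx 2.246$.
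For $p < 1/2$, Theorems~\ref{th:slow} and~\ref{th:meta} show that $\log T$
has order $N^2$ after a random start.  We do not determine the constant.

\section{Drift estimates} \label{ss:drift}

We use the following notation for a graph $G$.  It has $K$ edges and
$\Delta$ triangles, and $n_1$ triads contain exactly one edge.  The degree
of $u$ is $d_u$, the mean degree is $\db = 2K/N$, and the maximum degree is
$m$.  The number of common neighbors of $u$ and $v$ is $d_{uv}$.  An absent
edge $uv$ is added at rate $\alpha_{uv}$, and a present edge is deleted at
rate $\delta_{uv}$, where
\begin{equation} \label{eq:rates}
\alpha_{uv} = \frac{a (d_u + d_v - 2 d_{uv})}{\nu} \, , \qquad
\delta_{uv} = \frac{p (N - d_u - d_v + d_{uv}) + d_{uv}/3}{\nu} \, .
\end{equation}
Each pair flips at rate at most~1, and the total rate of flips is
$(n_1 + \Delta)/\nu \leq N^2/6$.  The count $K$ goes up at rate
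$(1-p) n_1 / \nu$ and down at rate $(p n_1 + \Delta)/\nu$.  Writing $L$ for
the generator, we therefore have
\begin{equation} \label{eq:LK}
LK = \frac{(1-2p) n_1 - \Delta}{\nu} \, .
\end{equation}
When degrees are small we will use the evident estimates
\begin{equation} \label{eq:sparse}
\delta_{uv} = p + O(m/N) \, , \qquad
K (1 - 2m/\nu) \leq n_1 / \nu \leq K \, , \qquad \Delta \leq Km \, .
\end{equation}

For a function $V$ of the graph, let $\Gamma V$ denote the sum, over all
possible flips, of the rate of the flip times the square of the change in
$V$.  The first estimate is the argument of~\cite[Proposition~4.1]{PS04},
with the dependence on the dimension made explicit.

\begin{pr} \label{pr:exp}
Let $\R$ be a set of graphs with exit time $\sigma$, and let $\lambda > 0$.
Suppose that no flip changes $V$ by more than $1/\lambda$, and that
$LV \leq - \lambda \Gamma V$ at every graph in $\R$ where $V \geq 0$.
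If $V(G_0) \leq 0$, then for all $h, t > 0$,
$$\P \left( V(G_s) \geq h \mbox{ for some } s \leq t \wedge \sigma \right)
  \leq (1 + t N^2) e^{-\lambda h} \, .$$
\end{pr}

\noindent{\sc Proof:}  Since $e^z \leq 1 + z + z^2$ for $|z| \leq 1$, we have
$L e^{\lambda V} \leq e^{\lambda V} (\lambda LV + \lambda^2 \Gamma V) \leq 0$
on $\R \cap \{ V \geq 0 \}$.  Where $V < 0$ we have
$L e^{\lambda V} \leq e N^2 / 6 \leq N^2$.  Hence
$e^{\lambda V(G_s)} - s N^2$ is a supermartingale up to time $\sigma$.
Stop it at $t \wedge \sigma$, or earlier if $V$ reaches $h$.  $\Cox$

\medskip

The second estimate justifies~(\ref{eq:ode}) for bounded times.  It is an
instance of the differential equation method~\cite{Wor95}.  We include the
proof because we need uniformity over all agents.

\begin{pr} \label{pr:fluid}
Use the random start, let $p_N \to p$, and let $x$ solve~(\ref{eq:ode}).
For each fixed $t$, the quantity
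$${\cal E}(t) := \max_u \left| \frac{d_u(t)}{N} - x(t) \right| +
  \max_{u \neq v} \left| \frac{d_{uv}(t)}{N} - x(t)^2 \right|$$
tends to zero in probability.
\end{pr}

\noindent{\sc Proof:}  Let $\alpha(x) := 2ax(1-x)$ and
$\delta(x) := p(1-x)^2 + x^2/3$, so that
$F(x) = \alpha(x) (1-x) - \delta(x) x$.  By~(\ref{eq:rates}), all addition
and deletion rates are within $O({\cal E}) + o(1)$ of $\alpha(x)$ and
$\delta(x)$ respectively.  Up to errors of the same order, then,
\begin{align*}
L d_u / N &= \alpha(x) (1 - d_u/N) - \delta(x) d_u / N = F(x) \, , \\
L d_{uv} / N &= \alpha(x) (d_u + d_v - 2 d_{uv})/N - 2 \delta(x) d_{uv}/N
  = 2x F(x) \, .
\end{align*}
The right sides are the time derivatives of $x$ and $x^2$.  Each of $d_u$
and $d_{uv}$ jumps by $\pm 1$ at rate at most $2N$.  If $\cal M$ is its
martingale part, then $\exp (\pm N^{-1/2} {\cal M}(s) - 2s)$ is a
supermartingale, so $|{\cal M}|$ exceeds $N^{2/3}$ before time $t$ with
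probability at most $2 \exp (2t - N^{1/6})$.  Also ${\cal E}(0) \to 0$ in
probability by Hoeffding's inequality.  A union bound and Gronwall's
inequality finish the proof.  $\Cox$

\section{Proof of Theorem~\protect{\ref{th:slow}}} \label{ss:slow}

Given $G$ and a balanced graph $H$, call the pairs in $G \triangle H$
{\em defects} and let $k_H$ be their number.  Let $b_j$ be the number of
triads with exactly $j$ defects.  A triad is unbalanced in $G$ exactly when
it has one or three defects.  We claim that
\begin{equation} \label{eq:count}
b_1 + b_3 \geq \frac{N f(G)}{3} \, , \qquad b_3 \leq k_H^{3/2} \, .
\end{equation}
The first inequality is the expansion bound for the complete
complex~\cite{LM06,MW09}, and has a short proof.  For each agent $v$ there
is a balanced graph agreeing with $G$ on all pairs containing $v$.  Its
defects are precisely the pairs that form an unbalanced triad with $v$.
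So each agent lies in at least $f(G)$ unbalanced triads, and we sum over
agents.  For the second inequality, if $B$ is the adjacency matrix of the
defects then
$6 b_3 = {\rm tr} \, B^3 \leq ({\rm tr} \, B^2)^{3/2} = (2 k_H)^{3/2}$.

The next flip takes place in a uniformly chosen unbalanced triad.  Each of
the three pairs in that triad is flipped with probability $p$, $a$ or $1/3$.

\medskip

We begin with the upper bounds.  By~(\ref{eq:count}), flips occur at rate
at least $1/3$ until time $T$.  Every unbalanced triad contains a defect
relative to a nearest balanced graph, so each flip lowers $f$ with
probability at least $q := \min \{ p, a, 1/3 \}$.  With
$n := \binom{N}{2}$, any $n$ consecutive flips therefore end in absorption
with probability at least $q^n$.  Hence $\E T \leq 3n q^{-n} \leq e^{CN^2}$.
If $p \geq 1/2$, then $LK \leq 0$ by~(\ref{eq:LK}), so before time $T$,
$$L \left[ K(2n-K) \right] = 2(n-K) LK - \Gamma K \leq -1/3 \, .$$
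This gives $\E T \leq 3n^2 \leq N^4$.

\medskip

For the lower bound fix $p < 1/2$, and set
$\gamma := \min \{ 1/2 - p , p/2 , 1/6 \}$ and $\ee := (\gamma/36)^2$.
Each of $p$, $a$ and $1/3$ is at most $1/2 - \gamma$.  Consequently a triad
with one defect is more likely to gain a defect than to lose one.  (The
same effect slows random walk algorithms on planted formulas~\cite{AB07}.)
The frustration is a minimum over traps and need not inherit this drift,
so we work with the sum
$$\Psi (G) := \sum_{H \ {\rm balanced}} e^{-\gamma k_H} \, .$$

Let $G$ be unbalanced, write $f = f(G)$, and let $H_0$ be a nearest
balanced graph.  Call $H$ {\em near} if $k_H \leq 3f$ and {\em far}
otherwise.  The graph $H \triangle H_0$ is the cut determined by a set $S$
with $|S| \leq N/2$.  This set determines $H$, and
$$|S| N / 2 \leq |H \triangle H_0| \leq k_H + f \, .$$
If $H$ is far, then $S$ is nonempty and $k_H + f \leq 2 (k_H - f)$.  Thus
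\begin{equation} \label{eq:far}
\sum_{H \ {\rm far}} e^{-\gamma k_H} \leq
  e^{-\gamma f} \sum_{j \geq 1} N^j e^{-\gamma j N / 4}
  =: \omega_N e^{-\gamma f} \, ,
\end{equation}
where $\omega_N \to 0$.  If $H$ is near, then $|S| \leq 8f/N$, so there are
at most $(N+1)^{8f/N}$ near graphs.  For large $N$ it follows that
\begin{equation} \label{eq:Psi}
\Psi (G) \leq e^{-\gamma f} \left( e^{\gamma f / 4} + \omega_N \right)
  \leq e^{-\gamma f / 2}
\end{equation}
for every unbalanced $G$.

Suppose now that $1 \leq f \leq \ee N^2$ and that $H$ is near.
By~(\ref{eq:count}),
$$\frac{b_3}{b_1 + b_3} \leq \frac{3 (3f)^{3/2}}{Nf} \leq 18 \sqrt{\ee}
  = \frac{\gamma}{2} \, .$$
The next flip therefore lowers $k_H$ by~1 with probability at most
$(1-\gamma)/2$, and otherwise raises it by~1.  On average it multiplies
$e^{-\gamma k_H}$ by at most
$\cosh \gamma - \gamma \sinh \gamma \leq 1 - \gamma^2/3$.  A far term is
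multiplied by at most $e^\gamma$.  Since $H_0$ is near, (\ref{eq:far})
shows that the expected change in $\Psi$ is at most
$e^{-\gamma f} (- \gamma^2/3 + e^\gamma \omega_N)$, which is negative for
large $N$.

So $L \Psi \leq 0$ when $f \leq \ee N^2$.  When $f > \ee N^2$, the
bound~(\ref{eq:Psi}) gives $L \Psi \leq N^2 e^{-\gamma \ee N^2 / 2}$.
As $\Psi \geq 1$ on balanced graphs, we conclude that for unbalanced $G$,
$$\P (T \leq t) \leq \E \Psi (G_t) \leq e^{-\gamma f(G) / 2}
  + t N^2 e^{-\gamma \ee N^2 / 2} \, .$$
The theorem follows with $c = \gamma \ee / 8$.  $\Cox$

\section{Proof of Theorem~\protect{\ref{th:meta}}} \label{ss:meta}

We construct a Lyapunov function to which Proposition~\ref{pr:exp} applies.
Functions on pairs split into constants, functions determined by degrees,
and a remainder, as in~\cite[Section~4]{PS04}.  Our function has one term
for each level.  The last term is the four-cycle measure of
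quasi-randomness of~\cite{CGW89}.

Give the agents the uniform probability measure and regard
$U := A - x_* J$ as a kernel.  Thus products are formed by averaging,
$(U^2)_{uv} = N^{-1} \sum_w U_{uw} U_{wv}$, and $\| \cdot \|$ is the $L^2$
norm, both for functions and for kernels.  Define
$$g_u := d_u / N - x_* \, , \qquad \gb := N^{-1} \sum_u g_u \, , \qquad
  \rho := ({\rm tr} \, U^4)^{1/4} \, .$$
The operator norm of the kernel $U$, which is $N^{-1}$ times that of the
matrix, is at most $\rho$.  Since $g = U {\bf 1}$, we have
$$|\gb| \leq \|g\| \leq \rho \leq 1 \, , \qquad \| U^2 \| = \rho^2 \, ,
  \qquad \| U^3 \| \leq \rho^3 \, .$$

Substitute $d_{uv}/N = x_*^2 + x_* (g_u + g_v) + (U^2)_{uv}$
into~(\ref{eq:rates}).  With $\alpha(\cdot)$ and $\delta(\cdot)$ as in the
proof of Proposition~\ref{pr:fluid}, we find that up to errors
$O(|(U^2)_{uv}| + 1/N)$,
$$\alpha_{uv} = \alpha(x_*) + \alpha_1 (g_u + g_v) \, , \qquad
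  \delta_{uv} = \delta(x_*) + \delta_1 (g_u + g_v) \, ,$$
where $\alpha_1 := a(1 - 2x_*)$ and $\delta_1 := x_*/3 - p(1-x_*)$.  Let
$$R := \alpha(x_*) + \delta(x_*) \, , \qquad R_1 := \alpha_1 + \delta_1 \, ,
  \qquad B := \alpha_1 (1-x_*) - \delta_1 x_* \, .$$
Off the diagonal, $L U_{uv} = \alpha_{uv} (1 - A_{uv}) - \delta_{uv} A_{uv}$.
Since $F(x_*) = 0$, this becomes
\begin{equation} \label{eq:LU}
L U_{uv} = - R \, U_{uv} + (g_u + g_v) (B - R_1 U_{uv}) + e_{uv} \, ,
  \qquad \| e \| = O(\rho^2) + o(1) \, ,
\end{equation}
the diagonal entries being absorbed into $e$.  Averaging over $v$, and
using $\|Ug\| \leq \rho^2$, we get
\begin{equation} \label{eq:Lg}
L g_u = - (R - B + R_1 g_u) \, g_u + B \gb + e'_u \, ,
  \qquad \| e' \| = O(\rho^2) + o(1) \, .
\end{equation}
Averaging over $u$ as well,
\begin{equation} \label{eq:Lgb}
L \gb = - (R - 2B) \, \gb + O(\rho^2) + o(1) \, .
\end{equation}

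The three damping coefficients are positive.  Clearly $R > 0$.  Next,
$R - 2B = -F'(x_*) > 0$, because $F(x)/x$ has negative derivative on
$(0,1)$.  For the coefficient in~(\ref{eq:Lg}), note the identity
$$- (R - B + R_1 z) z = (\alpha(x_*) + \alpha_1 z)(1 - x_* - z)
  - (\delta(x_*) + \delta_1 z)(x_* + z) \, .$$
The right side equals $a x_*$ at $z = -x_*$ and $-x_*/3$ at $z = 1 - x_*$.
The affine function $R - B + R_1 z$ is therefore positive at both ends of
$[-x_* , 1-x_*]$.  Hence it is bounded away from zero on this interval,
which contains every $g_u$.

A flip changes each of $\gb^4$, $\|g\|^4$ and $\rho^4$ by $O(N^{-2})$, and
the change differs from its linear approximation by $O(N^{-3})$.  (For
$\rho^4$, observe that only $O(N)$ closed walks of length four use a given
pair more than once.)  The total rate is $O(N^2)$, so we may compute drifts
by the chain rule with error $o(1)$.  In particular,
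$$L \rho^4 = 4 \langle U^3 , LU \rangle + o(1) \leq -4R \rho^4 +
  O \left( \rho^3 \|g\| + \rho^5 \right) + o(1) \, .$$
From this, (\ref{eq:Lg}), (\ref{eq:Lgb}) and Young's inequality, there are
$0 < c_1 < C_1$ depending only on $p$ such that
\begin{align*}
L \gb^4 &\leq - c_1 \gb^4 + C_1 \rho^5 + o(1) \, , \\
L \|g\|^4 &\leq - c_1 \|g\|^4 + C_1 \gb^4 + C_1 \rho^5 + o(1) \, , \\
L \rho^4 &\leq - c_1 \rho^4 + C_1 \|g\|^4 + C_1 \rho^5 + o(1) \, .
\end{align*}
Set $\ee := c_1 / (2C_1)$ and $V := \gb^4 + \ee \|g\|^4 + \ee^2 \rho^4$.
Then $\ee^2 \rho^4 \leq V \leq 3 \rho^4$ and
$$LV \leq - c_1 V / 2 + 3 C_1 (V / \ee^2)^{5/4} + o(1) \, .$$
Choose $\theta \leq \ee^2 \eta^4$ so small that, for large $N$, we have
$LV \leq - c_1 \theta / 10$ whenever $\theta/2 \leq V \leq \theta$.
The jumps of $V$ and the quantity $\Gamma V$ are both $O(N^{-2})$.  Thus
Proposition~\ref{pr:exp} applies to $V - \theta/2$, with
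$\R = \{ V \leq \theta \}$ and $\lambda = c_2 N^2$ for some $c_2 > 0$.
Starting from $V \leq \theta/2$, the probability that $V$ exceeds $\theta$
within time $t$ is at most $(1 + tN^2) e^{-c_2 \theta N^2 / 2}$.

It remains to enter the set $\{ V \leq \theta/2 \}$.  By
Proposition~\ref{pr:fluid}, at a fixed time $t_0$ the off-diagonal entries
of $U^2$ converge uniformly in probability to $(x(t_0) - x_*)^2$.  Hence
$\rho \to |x(t_0) - x_*|$ in probability, and this is as small as we please
if $t_0$ is large.  Since $V \leq \theta$ implies $\rho \leq \eta$, the
theorem holds with $c = c_2 \theta / 4$.  $\Cox$

\section{Level degrees and the proof of Theorem~\protect{\ref{th:fast}}}
\label{ss:fast}

From now on we use the random start and write $\ell := N^{4/3}$.  The
following result serves for both Theorem~\ref{th:fast} and
Theorem~\ref{th:critical}.

\begin{pr} \label{pr:level}
Suppose that $p > 1/2$ is fixed, or that $\ell (1-2p) \to \beta$.  There
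are deterministic sequences $t_N \to \infty$ and $\eta_N \to 0$, with
$t_N \leq \log \log N$, having the following property.  Let
$x_N := x(t_N)$.  If $|\db (t_N) / (N x_N) - 1| > \eta_N$, set
$\sigma := t_N$.  Otherwise let $\sigma$ be the first time $t \geq t_N$ at
which $G_t$ fails to satisfy
\begin{equation} \label{eq:level}
m \leq (1 + \eta_N) \db + \log^2 N \qquad \mbox{and} \qquad
m \leq \eta_N N \, .
\end{equation}
Then $\P (\sigma \leq \ell / \eta_N) \to 0$.
\end{pr}

\noindent{\sc Proof:}  By Proposition~\ref{pr:fluid} we may let
$t_N \to \infty$ slowly enough that
$\max_u |d_u (t_N) / (N x_N) - 1| \to 0$ in probability.  Note that
$x_N \to 0$.  Fix $\eta \in (0,1)$, and let $\R$ be the set of graphs with
$$\db \leq N \sqrt{x_N} \qquad \mbox{and} \qquad
  m \leq (1+\eta) \db + \log^2 N \, .$$
It suffices to show that, with probability tending to~1, the chain stays
in $\R$ throughout $[t_N , \ell/\eta]$.  We may then let $\eta = \eta_N$
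tend to zero sufficiently slowly.

By~(\ref{eq:LK}) we have $LK \leq CK/\ell$ for a constant $C$, so
$e^{-Ct/\ell} K$ is a supermartingale.  The probability that $\db$ exceeds
$N \sqrt{x_N}$ during $[t_N , \ell/\eta]$ is therefore at most
$2 e^{C/\eta} \sqrt{x_N} + o(1)$, which tends to zero.

For the second condition, fix an agent $u$ and let
$V := d_u - (1+\eta) \db$.  On $\R$ we have $m = o(N)$.
By~(\ref{eq:rates}) and~(\ref{eq:sparse}), $d_u$ goes up at rate at most
$(a + o(1)) (d_u + \db)$ and down at rate $(p + o(1)) d_u$, while
$L \db = (2a - p + o(1)) \db$.  Where $V \geq 0$ we obtain
$$LV \leq - a (d_u - \db) + (2a - p) V + o(d_u) \leq - a \eta \, d_u / 3$$
for large $N$.  Here we used $d_u - \db \geq \eta d_u / 2$, together with
$V \leq d_u$ and $2a - p = 1 - 2p \leq o(1)$.  Flips at $u$ change $V$ by
at most~1 and have total rate at most $2 d_u$.  Other flips change $V$ by
at most $4/N$ and have total rate at most $K \leq N d_u$.  So
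$\Gamma V \leq 3 d_u$, and Proposition~\ref{pr:exp} applies from time $t_N$
with $\lambda = a \eta / 9$ and $h = \log^2 N$.  With probability tending
to~1, we have $V \leq 0$ at time $t_N$ for every $u$.  The resulting bound
is smaller than any power of $N$, so we may sum it over $u$.  $\Cox$

\medskip

Two consequences will be used repeatedly.  Since $F(x) \geq -x$, we have
$x_N \geq x_0 / \log N$.  Thus on the event $\{ \sigma > t_N \}$,
\begin{equation} \label{eq:start}
K(t_N) = (1 + o(1)) \, x_N N^2 / 2 \gg \ell \, .
\end{equation}
Also, a nonempty balanced graph has a vertex of degree at least $N/2$.  So
on the same event, $T > t_N$, and absorption before time $\sigma$ can occur
only at $K = 0$.

\medskip

\noindent{\sc Proof of Theorem~\ref{th:fast}:}  The ratio $F(x)/x$ is
negative on $[0,1]$, so $x(t)$ decays exponentially.  Since
$(\log x)' = -r + O(x)$, the limit $\kappa$ exists and is positive.
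We compare $K$ with the linear birth and death process with rates $1-p$ and
$p$.  Starting from one individual, that process is extinct at time $t$
with probability $q(t)$, where
$$1 - q(t) = \frac{r e^{-rt}}{p - (1-p) e^{-rt}} \, , \qquad
  q' = (1-q) \left( p - (1-p) q \right) \, .$$
Let $t_* := (2 \log N + s)/r$ and $\Phi(t) := q(t_* - t)^{K(t)}$, so that
$\Phi(t_*)$ is the indicator of $\{ K(t_*) = 0 \}$.  Write $K_+$ and $K_-$
for the rates at which $K$ goes up and down.  For $K \geq 1$,
$$(\partial_t + L) \Phi = q^{K-1} (1-q)
  \left[ (K_- - pK) - q \, (K_+ - (1-p) K) \right] \, .$$
The bracket is $O(Km/N)$ by~(\ref{eq:sparse}), and $K q^{K-1} (1-q) \leq 1$.
Hence $(\partial_t + L) \Phi = O(m/N)$.

Between times $t_N$ and $\sigma$ we have $LK \leq -rK/2$ and
$m \leq 4K/N + \log^2 N$.  Therefore, by~(\ref{eq:start}),
$$\E \int_{t_N}^{t_* \wedge \sigma} \frac{m}{N} \, dt
  = O \left( x_N + \frac{t_* \log^2 N}{N} \right) \to 0 \, .$$
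Since $\P (\sigma \leq t_*) \to 0$, Dynkin's formula gives
$\P (K(t_*) = 0) = \E \Phi (t_N) + o(1)$.  On $\{ \sigma > t_N \}$,
$$K(t_N) \left( 1 - q(t_* - t_N) \right) \sim
  \frac{\kappa e^{-r t_N} N^2}{2} \cdot
  \frac{r \, e^{r t_N - s}}{p N^2} = \frac{r \kappa}{2p} \, e^{-s} \, .$$
Thus $\P (K(t_*) = 0)$ converges to the stated limit.  On
$\{ \sigma > t_* \}$ the events $\{ T \leq t_* \}$ and $\{ K(t_*) = 0 \}$
coincide, which gives the limit law.  Letting $s \to \infty$ shows that the
final graph is empty with probability tending to~1.  $\Cox$

\section{Proof of Theorem~\protect{\ref{th:critical}}} \label{ss:critical}

In the critical window the drift of $K$ depends on the number of triangles,
which is not a function of $K$.  We show that it relaxes quickly toward
$\db^{\,3}/6$, its value in a random graph.  Triangles cannot be created
inside a complete bipartite graph, so we must also keep track of the number
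$Q$ of four-cycles in $G$.

\begin{pr} \label{pr:cycles}
Let $\ell (1-2p) \to \beta$ and fix $\theta > 0$.  Uniformly over graphs
satisfying~(\ref{eq:level}) and $K \geq \theta \ell$, we have
\begin{align}
LK &= (\beta + o(1)) K / \ell - (1 + o(1)) \Delta / N \, , \label{eq:c1} \\
L \Delta &= \left( \tfrac14 + o(1) \right) \db^{\,3} -
  \left( \tfrac32 + o(1) \right) \Delta - \xi Q / N \, , \label{eq:c2} \\
LQ &\leq o(N \db^{\,3}) - Q \, , \label{eq:c3}
\end{align}
where $\xi = \xi(G) \in [0,3]$.
\end{pr}

\noindent{\sc Proof:}  The first line follows from~(\ref{eq:LK})
and~(\ref{eq:sparse}).  For the others, note that
$\db \geq 2 \theta N^{1/3}$, so $m = (1 + o(1)) \db$.  Let
$W := \sum_u \sum_{w \sim u} d_u d_w$ be the number of walks of length
three.  Summing the inequalities
$m (d_u + d_w) - m^2 \leq d_u d_w \leq m^2$, and using
$\sum_u d_u^2 \geq N \db^{\,2}$, we get
$$N \db \, (2 m \db - m^2) \leq W \leq N \db \, m^2 \, .$$
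Thus $W = (1 + o(1)) N \db^{\,3}$, while $\sum_u d_u^2 = o(N \db^{\,3})$.

Flipping $uv$ changes $\Delta$ by $d_{uv}$, so
$$L \Delta = \frac{a}{\nu} \sum_{uv \notin G}
  d_{uv} (d_u + d_v - 2 d_{uv}) - \sum_{uv \in G} d_{uv} \, \delta_{uv} \, .$$
Here $a \to 1/4$, $\delta_{uv} = 1/2 + o(1)$ and
$\sum_{uv \in G} d_{uv} = 3 \Delta$, so the last sum is
$(3/2 + o(1)) \Delta$.  Summing over all unordered pairs, we have
$$\sum_{uv} d_{uv} (d_u + d_v) = W - \sum_u d_u^2 \, , \qquad
  \sum_{uv} d_{uv}^2 = \sum_u \binom{d_u}{2} + 4Q \, .$$
The pairs in $G$ contribute at most $6 m \Delta = o(N \Delta)$ to the first
of these sums.  Restricting the second to pairs outside $G$ can only
decrease it.  This proves~(\ref{eq:c2}).

Finally, adding $uv$ creates one four-cycle for each path of length three
from $u$ to $v$.  There are at most $W/2$ such paths in all, and
$\alpha_{uv} \leq 2am/\nu = o(1)$.  Each four-cycle is destroyed at rate
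$2 + o(1)$.  This proves~(\ref{eq:c3}).  $\Cox$

\medskip

We now add small multiples of $\Delta$ and $Q$ to $K$, so as to cancel the
fast variables from the drift.  This is the perturbed test function
method~\cite{Kus84}.  Let
$$Z_1 := K - \frac{\Delta}{3N} + \frac{Q}{N^2} \, , \qquad
  Z_2 := K - \frac{2 \Delta}{3N} \, .$$
Since $\Delta \leq Km$ and $Q \leq Km^2$, both equal $(1 + o(1)) K$ on
graphs satisfying~(\ref{eq:level}) and on their neighbors under a flip.
Observe also that $\db^{\,3} / N = 8 (K/\ell)^3$.

Fix $z > 0$ and levels $0 < \theta < M < M'$, with
$M^2 \geq 6 (|\beta| + 1)$ and $\sqrt{\theta} \leq 1/(32(|\beta|+1))$.
Let $S$ be the first time $t \geq t_N$ at which $K \leq M \ell$, and let
$S'$ be the first time after $S$ at which
$K \notin (\theta \ell , M' \ell)$.  We compute $\lim \E e^{-zT/\ell}$ by
following the chain through three stages.  Throughout we use the fact that
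\begin{equation} \label{eq:sigma}
\E e^{-z \sigma / \ell} \to 0 \, ,
\end{equation}
which follows from Proposition~\ref{pr:level}.

\medskip

The first stage is the descent to $M \ell$.  Between times $t_N$ and
$S \wedge \sigma$, Proposition~\ref{pr:cycles} gives
$$L Z_1 \leq (|\beta| + o(1)) \frac{K}{\ell} -
  \left( \frac23 - o(1) \right) \frac{K^3}{\ell^3}
  \leq - \frac{K^3}{3 \ell^3} \, .$$
By convexity, $L (Z_1^{-2}) \geq -2 Z_1^{-3} L Z_1 \geq 1 / (2 \ell^3)$.
Up to and including time $S \wedge \sigma$ we have
$Z_1^{-2} \leq (1 + o(1)) (M \ell)^{-2}$ on $\{ \sigma > t_N \}$.  Hence
$\E (S \wedge \sigma - t_N) \leq 3 \ell / M^2$.  With~(\ref{eq:sigma}),
this yields
\begin{equation} \label{eq:stage1}
\E \left[ e^{-zS/\ell} ; S < \sigma \right] \geq 1 - 3z/M^2 - o(1) \, .
\end{equation}
By~(\ref{eq:start}), on $\{ S < \sigma \}$ we have
$K(S) = M \ell + O(1)$.

\medskip

The second stage is diffusive.  Let $\tau'$ be the exit time of $Y$ from
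$(\theta , M')$.  For a function $\phi$ on $\{ \theta , M' \}$, define
$u(y) := \E_y [ e^{-z \tau'} \phi (Y(\tau')) ]$.  This function solves
\begin{equation} \label{eq:u}
\tfrac12 y u'' + \left( \beta y - \tfrac43 y^3 \right) u' = z u \, ,
\end{equation}
and we extend it as a smooth solution on $(0,\infty)$.

Between times $S$ and $S' \wedge \sigma$, write $y = K/\ell$.
By~(\ref{eq:c1}) and~(\ref{eq:c2}),
$$L Z_2 = \beta y - \tfrac43 y^3 + o(1) + o(\Delta/N) + O(Q/N^2) \, .$$
A flip changes $\Delta$ by at most $m$, so the jumps of $Z_2$ are
$\pm 1 + o(1)$.  Their total rate is $(1 + o(1)) K$.  Taylor's theorem
and~(\ref{eq:u}) now give
\begin{equation} \label{eq:dynkin}
(\partial_t + L) \left[ e^{-zt/\ell} u (Z_2/\ell) \right] =
  \frac{e^{-zt/\ell}}{\ell}
  \left[ o(1) + o(\Delta/N) + O(Q/N^2) \right] \, .
\end{equation}
To bound the errors, note that in this stage $\db^{\,3} = O(N)$,
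$\Delta \leq Km = O(N^{5/3})$ and $Q \leq Km^2 = O(N^2)$.
By~(\ref{eq:c2}) and~(\ref{eq:c3}) we have $L \Delta \leq O(N) - \Delta$
and $LQ \leq o(N^2) - Q$.  Applying Dynkin's formula to
$e^{-zt/\ell} \Delta$ and $e^{-zt/\ell} Q$, we obtain, on
$\{ S < \sigma \}$ and conditionally on the past at time $S$,
$$\E \int_S^{S' \wedge \sigma} e^{-zt/\ell} \Delta \, dt = O(N \ell) \, ,
  \qquad
  \E \int_S^{S' \wedge \sigma} e^{-zt/\ell} Q \, dt = o(N^2 \ell) \, .$$
The right side of~(\ref{eq:dynkin}) therefore integrates to $o(1)$ in
expectation.  Let $y' \in \{ \theta , M' \}$ record the side on which
$K/\ell$ exits at time $S'$.  Using~(\ref{eq:sigma}) to discard the event
$\{ \sigma \leq S' \}$, we arrive at
\begin{equation} \label{eq:stage2}
\E \left[ e^{-zS'/\ell} \phi (y') ; S' < \sigma \right] =
  u(M) \, \E \left[ e^{-zS/\ell} ; S < \sigma \right] + o(1) \, .
\end{equation}

\medskip

The third stage is extinction.  On the event
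$\{ S' < \sigma , \, y' = \theta \}$, let $S''$ be the first time after
$S'$ at which $K = 0$, or $K \geq \sqrt{\theta} \, \ell$, or time $\sigma$
is reached.  Until then, $LK \leq (|\beta| + 1) K / \ell$ and flips occur
at rate at least $K/2$.  Since $\sqrt{1+w} \leq 1 + w/2 - w^2/16$ for
$|w| \leq 1$,
$$L \sqrt{K} \leq \frac{(|\beta|+1) \sqrt{K}}{2 \ell} - \frac{1}{32 \sqrt{K}}
  \leq - \frac{1}{64 \sqrt{K}}
  \leq - \frac{1}{64 \, \theta^{1/4} \sqrt{\ell}} \, .$$
We start this stage with $\sqrt{K} \leq \sqrt{\theta \ell}$.  By optional
stopping, the conditional mean of $S'' - S'$ is at most
$64 \, \theta^{3/4} \ell$, and the conditional probability that
$K(S'') \geq \sqrt{\theta} \, \ell$ is at most $\theta^{1/4}$.  If
$K(S'') = 0$ then $T = S''$.  Using~(\ref{eq:sigma}) once more,
\begin{equation} \label{eq:stage3}
\E e^{-zT/\ell} \geq
  \E \left[ e^{-zS'/\ell} ; S' < \sigma , \, y' = \theta \right]
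  - \theta^{1/4} - 64 z \theta^{3/4} - o(1) \, .
\end{equation}

\medskip

We can now assemble the stages.  On $\{ \sigma > t_N \}$ we have
$T \geq S' \wedge \sigma$.  So~(\ref{eq:sigma}) and~(\ref{eq:stage2}), with
$\phi \equiv 1$, give
$$\limsup_N \E e^{-zT/\ell} \leq \E_M e^{-z \tau'} \, .$$
In the other direction, take $\phi$ to be the indicator of $\theta$.
Then~(\ref{eq:stage1}), (\ref{eq:stage2}) and~(\ref{eq:stage3}) give
$$\liminf_N \E e^{-zT/\ell} \geq
  \E_M \left[ e^{-z \tau'} ; Y(\tau') = \theta \right]
  - \frac{3z}{M^2} - \theta^{1/4} - 64 z \theta^{3/4} \, .$$
Since $Y$ does not explode, both expectations on the right converge to
$\E_M e^{-z \tau_\theta}$ as $M' \to \infty$.  Next let $\theta \to 0$, so
that $\tau_\theta \uparrow \tau_0$, and finally let $M \to \infty$.  We
conclude that $\E e^{-zT/\ell} \to \E \exp (-z \tau^{(\beta)})$ for every
$z > 0$, which is the asserted convergence in distribution.  In particular
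$T/\ell$ is tight.  Hence $t_N < T < \sigma$ with probability tending
to~1, and on this event the final graph is empty.  $\Cox$

\end{document}
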